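\documentclass[10pt,a4paper,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm,mathtools,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\re}{Re}
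\DeclareMathOperator{\im}{Im}

\title{Additive martingale limits of branching Brownian motion\\ up to the phase boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W_\infty(z)$ be the limit of the complex additive martingale of a branching Brownian motion with critical parameter $1$, and let $Z_\infty$ be the limit of the derivative martingale. Chen and Pain proved that
\[
\frac{W_\infty(z)}{1-z}\longrightarrow 2Z_\infty \quad\text{almost surely}
\]
as $z\to1$ non-tangentially. They conjectured that every approach is allowed, including along the boundary with the glassy phase, and that $W_\infty$ is continuous up to this boundary. We prove both conjectures. The convergence holds under the weakest possible moment condition on the offspring law, both in the complex plane and on the real axis. We determine its almost sure rate by an integral test, establish the $1$-stable fluctuations in the uniform topology, and show that the H\"older exponent of $W_\infty$ at a boundary point $z$ is exactly $\abs{\re z}/2$. The method also proves their conjecture on the almost sure convergence of rescaled subcritical Gaussian multiplicative chaos.
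\end{abstract}

\section{Introduction}

\subsection{Definitions and motivations}

\paragraph{The model.}
We study a branching Brownian motion (BBM) on $\R$ issued from a single particle at the origin. Particles follow independent Brownian motions with unit variance and unit drift. At rate $1/(2\E[L-1])$, each of them is replaced by a number of children distributed as $L$, where $1<\E[L]<\infty$. This is the normalization of \cite{MP19,CP26}. We write $\cN_t$ for the population at time $t$, $X_u(s)$ for the position at time $s\le t$ of the ancestor of $u\in\cN_t$, and $(\cF_t)$ for the natural filtration. Two kinds of moment conditions will appear, for $p\in(1,2]$ and $j\in\{2,3\}$:
\[
(\mathrm H_p)\quad \E[L^p]<\infty,
\qquad\qquad
(\mathrm L_j)\quad \E[L\log_+^jL]<\infty.
\]

\paragraph{The additive and derivative martingales.}
For $z=\beta+i\tau\in\C$, these are
\[
W_t(z)\coloneqq\sum_{u\in\cN_t}e^{-zX_u(t)-(1-z)^2t/2},
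\qquad
Z_t\coloneqq\sum_{u\in\cN_t}X_u(t)e^{-X_u(t)}.
\]
At the critical parameter, $W_t(1)\to0$ a.s.\ \cite{Kyp04}. The martingale $Z_t$ has an almost sure limit $Z_\infty$, which is positive on the survival event if and only if $(\mathrm L_2)$ holds \cite{LS87,YR11}.

\paragraph{Complex parameters.}
The first phase and its boundary with the second (glassy) phase are
\begin{align*}
\cP_1&\coloneqq\{\abs\beta\le\tfrac12,\ \beta^2+\tau^2<\tfrac12\}\cup\{\tfrac12<\abs\beta<1,\ \abs\tau<1-\abs\beta\},\\
\cP_{1,2}&\coloneqq\{\tfrac12<\abs\beta<1,\ \abs\tau=1-\abs\beta\}.
\end{align*}
When $\E[L^2]<\infty$, a.s.\ $W_t$ converges locally uniformly on $\cP_1$ \cite{Big92}, and $W_t(z)$ converges a.s.\ for each fixed $z\in\cP_{1,2}$ \cite{KM17}. Near the critical point we use the variable $w=1-z$, the closed cone $\cW$ and the triangles $T_a$:
\[
\cW\coloneqq\{w\in\C:\abs{\im w}\le\re w\},\qquad T_a\coloneqq\{w\in\cW:\re w\le a\}.
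\]
For $a<1/2$, the set $1-T_a$ is the part of $\cP_1\cup\cP_{1,2}\cup\{1\}$ where $\beta\ge1-a$.

\paragraph{Motivations.}
Madaule \cite{Mad16} proved that $W_\infty(\beta)/(1-\beta)\to2Z_\infty$ in probability as $\beta\nearrow1$. Assuming $\E[L^2]<\infty$, Chen and Pain \cite{CP26} obtained almost sure convergence in each cone $\abs\tau\le\theta(1-\beta)$ with $\theta<1$, and found the finite-dimensional limit laws of the fluctuations. Their proof of almost sure convergence applies Cauchy's formula on contours inside $\cP_1$, so it cannot reach $\cP_{1,2}$. They left open the convergence in the whole of $\cP_1\cup\cP_{1,2}$ (their Conjecture~1.4), the continuity of $W_\infty$ on this set (Conjecture~1.10), and the analogue of their theorem for Gaussian multiplicative chaos (Conjecture~1.12). We prove these three conjectures, and we identify the best rate and the best regularity.

\subsection{Main results}

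\paragraph{Almost sure convergences.}
The central object is the symmetric difference quotient
\begin{equation}\label{eq:D}
D_t(w)\coloneqq\frac{W_t(1-w)-W_t(1+w)}{2w}
=\sum_{u\in\cN_t}e^{-X_u(t)}e^{-w^2t/2}\,\frac{\sinh(wX_u(t))}{w}.
\end{equation}
It is an entire function of $w$, and $D_t(0)=Z_t$.

\begin{thm}\label{thm:complex}
Assume $(\mathrm H_p)$ for some $p\in(1,2]$ and let $0<a<1-1/p$. Almost surely, $W_t(1-w)$ and $D_t(w)$ converge uniformly in $w\in T_a$ as $t\to\infty$. The limits satisfy
\begin{equation}\label{eq:limits}
W_\infty(1-w)=2wD_\infty(w),\qquad D_\infty(0)=Z_\infty,
\end{equation}
and $D_\infty$ is H\"older continuous on $T_a$ of every order $\eta<(1-a)/2$. In particular, almost surely,
\[
\frac{W_\infty(z)}{1-z}\longrightarrow2Z_\infty\qquad\text{as $z\to1$ in $\cP_1\cup\cP_{1,2}$.}
\]
\end{thm}

\begin{cor}\label{cor:continuity}
If $\E[L^2]<\infty$, then almost surely $W_t$ converges uniformly on every compact subset of $\cP_1\cup\cP_{1,2}\cup\{-1,1\}$, and $W_\infty$ is continuous on this set.
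\end{cor}

On the real axis it is enough that the limit $Z_\infty$ be non-trivial.

\begin{thm}\label{thm:real}
Assume $(\mathrm L_2)$. Almost surely, $W_t(1-w)$ and $D_t(w)$ converge uniformly in $w\in[0,1/8]$, the limits satisfy \eqref{eq:limits}, and $W_\infty(\beta)/(1-\beta)\to2Z_\infty$ as $\beta\nearrow1$.
\end{thm}

\begin{rem}
The assumption of Theorem~\ref{thm:complex} cannot be weakened. Let $z\in\cP_{1,2}$. By \cite[Proposition~2.3]{KM17}, $W_n(z)$ does not converge in probability if $\E\abs{W_1(z)}^{p}=\infty$ for some $p\in(1,1/\abs\beta)$. Conditioning on the first branching event gives $\E\abs{W_1(z)}^{p}\ge c\,\E[L^{p}]$ with $c>0$. Hence $W_\infty$ exists nowhere on $\cP_{1,2}$ unless $(\mathrm H_p)$ holds for some $p>1$. For the same reason, the bound $1-1/p$ on $a$ cannot be increased.
\end{rem}

The H\"older exponent is also optimal.

\begin{thm}\label{thm:holder}
Assume $(\mathrm H_p)$ for some $p\in(1,2]$. Almost surely on the survival event, the following holds for all $z_0\in\cP_{1,2}$ with $\abs{\re z_0}>1/p$: the function $W_\infty$ is $\eta$-H\"older on some neighborhood of $z_0$ in $\cP_1\cup\cP_{1,2}$ if and only if $\eta<\abs{\re z_0}/2$. In particular, $W_\infty$ has no analytic continuation across $z_0$.
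\end{thm}

Consequently $\partial W_\infty/\partial z$ is unbounded near $1$ on the survival event. The non-tangential restriction therefore cannot be removed from the convergence of this derivative in \cite[Corollary~1.2]{CP26}.

\paragraph{Fluctuations.}
The next two theorems hold in each of the following settings:
\begin{itemize}
\item[(C)] $(\mathrm H_p)$ holds for some $p\in(1,2]$, and $\cV\coloneqq\cW$;
\item[(R)] $(\mathrm L_3)$ holds, and $\cV\coloneqq[0,\infty)$.
\end{itemize}

\begin{thm}\label{thm:rate}
Assume \textup{(C)} or \textup{(R)}, and let $\psi\colon[1,\infty)\to(0,\infty)$ be non-decreasing.
\begin{enumerate}[\upshape(i)]
\item If $\int_1^\infty\frac{\diff x}{x\psi(x)}<\infty$, then almost surely, as $w\to0$ in $\cV$,
\[
\frac{W_\infty(1-w)}{w}-2Z_\infty=o\bigl(\abs w\,\psi(1/\abs w)\bigr).
\]
\item If $\int_1^\infty\frac{\diff x}{x\psi(x)}=\infty$, then for each $\omega\in\cV$ with $\abs\omega=1$, almost surely on the survival event,
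\[
\limsup_{r\searrow0}\frac1{r\psi(1/r)}\left|\frac{W_\infty(1-r\omega)}{r\omega}-2Z_\infty\right|=\infty.
\]
\end{enumerate}
\end{thm}

For example, the error is $o\bigl(\abs w\log\frac1{\abs w}\,(\log\log\frac1{\abs w})^{c}\bigr)$ if and only if $c>1$.

To describe the limit in law, let $S$ be a L\'evy process independent of $Z_\infty$ with
\begin{equation}\label{eq:S}
\E[e^{i\xi S_x}]=\exp\Bigl(-x\sqrt{\tfrac\pi2}\,\bigl[\abs\xi+\tfrac{2i}\pi\xi(\log\abs\xi-\mu_Z)\bigr]\Bigr).
\end{equation}
Here $\mu_Z\coloneqq\lim_{x\to\infty}(\E[Z_\infty\1_{Z_\infty\le x}]-\log x)+1-\gamma_{\rm E}$, with $\gamma_{\rm E}$ Euler's constant, as in \cite{MP21}. Given $Z_\infty$, let $M_{Z_\infty}$ be the $1$-stable noise on $(0,\infty)$ such that $M_{Z_\infty}((s,\infty))=S_{Z_\infty/\sqrt s}$. Its integrals are linear in the integrand. For real $f$ with $\int\abs f(1+\abs{\log\abs f})s^{-3/2}\diff s<\infty$, they satisfy
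\begin{equation}\label{eq:noise}
\E\Bigl[e^{i\int f\diff M_{Z_\infty}}\Bigm|Z_\infty\Bigr]
=\exp\Bigl(-Z_\infty\sqrt{\tfrac\pi8}\int_0^\infty\bigl[\abs{f}+\tfrac{2i}\pi f\,(\log\abs{f}-\mu_Z)\bigr]\frac{\diff s}{s^{3/2}}\Bigr).
\end{equation}

\begin{thm}\label{thm:fluctu}
Assume \textup{(C)} or \textup{(R)}, and let $A>0$. With $z=1-\omega/\sqrt t$,
\[
\sqrt t\left(\frac{W_\infty(z)}{1-z}-2Z_\infty-\frac{\omega\log t}{\sqrt t}Z_\infty\right)
\xrightarrow[t\to\infty]{(\mathrm d)}
\int_0^\infty2\bigl(e^{-s\omega^2/2}-1\bigr)M_{Z_\infty}(\diff s)
\]
in the space of continuous functions of $\omega\in\cV\cap T_A$ with the uniform norm. Both sides are $0$ at $\omega=0$, and a continuous version of the right-hand side is taken.
\end{thm}

\begin{rem}
The finite-dimensional convergence under $\E[L^2]<\infty$ is \cite[Theorem~1.5]{CP26}, which we do not use. The logarithmic term is printed there with the opposite sign. The sign above agrees with \cite[Corollary~1.8]{CP26}.
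\end{rem}

\paragraph{Gaussian multiplicative chaos.}
Let $\Phi$ be a centered Gaussian field on a domain $\cO\subset\R^d$ with covariance
\begin{equation}\label{eq:cov}
-\log\abs{x-y}+J(x,y),\qquad J\in H^s_{\rm loc}(\cO\times\cO)\text{ for some }s>d.
\end{equation}
For $0<\gamma<\gamma_c\coloneqq\sqrt{2d}$, let $\mu^\gamma$ be its chaos measure, that is, the limit of $e^{\gamma\Phi_\varepsilon(x)-\gamma^2\E[\Phi_\varepsilon(x)^2]/2}\diff x$ along mollifications $\Phi_\varepsilon$.

\begin{thm}\label{thm:gmc}
The process $(\mu^\gamma)_{\gamma_c/2<\gamma<\gamma_c}$ has a modification which is continuous for the vague topology. For this modification, $\mu^\gamma/(\gamma_c-\gamma)$ converges vaguely as $\gamma\nearrow\gamma_c$, almost surely.
\end{thm}

The limit is twice the critical chaos in the derivative normalization, since this is the known limit in probability \cite{APS19,JSW19,Pow21,Lac24}.

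\subsection{Related literature and further questions}

\paragraph{Complex martingales and chaos.}
Convergence at a fixed parameter of $\cP_{1,2}$ is proved in \cite{KM17} for branching random walks and in \cite{LRV15} for a complex chaos. Madaule, Rhodes and Vargas \cite{MRV15} study a complex cascade at a fixed boundary parameter and prove continuity in the \emph{space} variable. We know of no earlier result that is uniform in the parameter up to $\cP_{1,2}$.

Martingales with values in spaces of functions of the parameter go back to \cite{JLN73} and are also used in \cite{JSW19}. The inequality we rely on is due to Pisier \cite{Pis75}. It was applied to the Fourier coefficients of cascades by Chen, Han, Qiu and Wang \cite{CHQW24}. The hyperbolic sine in \eqref{eq:D} already occurs in the first moment computation of \cite{CP26}.

\paragraph{Fluctuations.}
The stable limit comes from the theorem of Maillard and Pain \cite{MP19} on $Z_t$, which we use as an input. We also borrow from them the shift of $Z_t$ by $\frac12\log t$ and the idea of truncating large families of offspring. Our lower bounds rest on Hu's integral test for the minimal position \cite{Hu15}.

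\paragraph{Further questions.}
We do not treat the circular arcs of $\partial\cP_1$, which are the subject of \cite[Conjecture~1.11]{CP26}. We do not prove that $(\mathrm L_3)$ is necessary in setting (R). It is the assumption of \cite{MP19}, where it is believed to be optimal.

\subsection{Proof strategy and organization of the paper}

We regard $D_n$ as a single martingale with values in a space of functions on $T_a$. Once particles below a fixed barrier are discarded, its $n$-th increment has $p$-th moment of order $n^{-3/2}$. On the closed cone $\abs{e^{-w^2n/2}}\le1$, and measuring the increment in the $\eta$-H\"older norm costs only a factor $n^{\eta}$. Pisier's inequality in a fractional Sobolev space allows us to add up these moments, and the sum is finite when $\eta<1/(2p)$. Analyticity is not needed, so the boundary and the vertex are treated like any other point. Since $W_t(1+w)\to0$, the limit of $D_t$ is $W_\infty(1-w)/(2w)$, which explains the factor $2$.

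The same argument shows that $D_\infty(w)$ is an Abel mean of the sequence $(Z_n)$, up to an almost sure error $o(\abs w)$. A barrier which moves with time then gives a weak-$L^1$ bound for such means. This bound yields both the rate and the functional limit theorem.

Section~\ref{sec:prelim} contains the moment estimates. Theorems~\ref{thm:complex} and~\ref{thm:real} are proved in Section~\ref{sec:as}, and Theorems~\ref{thm:rate}(i) and~\ref{thm:fluctu} in Section~\ref{sec:fluctu}. Section~\ref{sec:low} gives the lower bounds, and Section~\ref{sec:gmc} deals with the chaos. Constants $C$ may depend on the law of $L$, the triangle and the exponents. They depend on the barrier height $K\ge1$ only when written $C_K$.

\section{Preliminary results}\label{sec:prelim}

\subsection{Many-to-one formula and Brownian estimates}

For $u\in\cN_n$ and $t\ge n$, let $\cN_t^u$ be the set of descendants of $u$ at time $t$, and let $\nu_u\coloneqq\#\cN^u_{n+1}$. Let $B$ be a standard Brownian motion. Let $\hat\nu$ be independent of $B$, with $\P(\hat\nu=k)=ke^{-1/2}\P(\#\cN_1=k)$. Given the genealogy, each trajectory is a Brownian motion with unit drift. Girsanov's theorem therefore gives, for measurable $F\ge0$,
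\begin{equation}\label{eq:mto}
\E\Biggl[\sum_{u\in\cN_n}\sum_{v\in\cN^u_{n+1}}e^{-X_v(n+1)}F\bigl(\nu_u,(X_v(s))_{s\le n+1}\bigr)\Biggr]=\E\bigl[F(\hat\nu,(B_s)_{s\le n+1})\bigr].
\end{equation}
The conditions $(\mathrm H_p)$ and $(\mathrm L_j)$ pass from $L$ to $\#\cN_1$ \cite[Section~III.6]{AN72}. So, with $\Lambda(y)\coloneqq\P(\hat\nu>e^{\abs y/4})$,
\begin{equation}\label{eq:nu}
(\mathrm H_p)\ \Longrightarrow\ \E[\hat\nu^{p-1}]<\infty,
\qquad
(\mathrm L_j)\ \Longrightarrow\ \int_\R(1+\abs y)^{j-1}\Lambda(y)\diff y<\infty.
\end{equation}

Let $G_K$ be the event that every particle stays above $-K$ at all times. The maximal inequality for $W_t(1)$ gives $\P(G_K^c)\le e^{-K}$. By the reflection principle,
\begin{equation}\label{eq:ballot}
\P\bigl(\min\nolimits_{[0,t]}B>-K\bigr)\le K/\sqrt t.
\end{equation}
For an integer $n\ge0$ and $b\in\R$, let $\Gamma_{n,b}$ be the set of paths which stay above $-K$ on $[0,n]$ and above $b$ on $[n/2,n]$. Let $\pi_{n,b}$ be the density of the measure $\P(B\in\Gamma_{n,b},\,B_{n+1}\in\diff x)$.

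\begin{lem}\label{lem:density}
Let $\chi(y)\coloneqq(1+y_+)e^{-y_-^2/2}$. For all $n\ge0$ and $b,x\in\R$,
\begin{align}
\pi_{n,b}(x)&\le CK(n+1)^{-3/2}\chi(x-b),\label{eq:pi1}\\
\pi_{n,b}(x)&\le CK^2(n+1)^{-3/2}(1+\abs x)e^{-x^2/(2(n+1))}.\label{eq:pi2}
\end{align}
\end{lem}

\begin{proof}
Let $\varphi_t$ be the centered Gaussian density with variance $t$. For $n=0$ we have $\pi_{0,b}=\varphi_1\1_{b<0}$, and both bounds are clear. Let $n\ge1$.

The transition density of Brownian motion killed at $0$ is $\varphi_t(y'-y)-\varphi_t(y'+y)\le2y\norm{\varphi_t'}_\infty\le Cy/t$, whatever the starting point $y'>0$. By \eqref{eq:ballot} and the Markov property at time $n/2$, the density of $B_n$ on $\{B\in\Gamma_{n,b}\}$ is thus at most $CKn^{-3/2}(x-b)_+$. Convolving with $\varphi_1$ and using $\E[(y+B_1)_+]\le\chi(y)$ gives \eqref{eq:pi1}.

Given $B_n=y$, the probability of staying above $-K$ on $[0,n]$ is $1-e^{-2K(K+y)_+/n}\le2K(K+\abs y)/n$. Since $\E[\abs{B_n}\mid B_{n+1}=x]\le\abs x+1$, this gives \eqref{eq:pi2}.
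\end{proof}

\subsection{Martingales with values in H\"older spaces}

Fix a triangle $T=T_a$, with any $a>0$. Our random functions take their values in the separable Banach space $C^1(T)$. For $f\in C^1(T)$, a closed set $I\subset T$ and $\eta\in(0,1]$, put
\[
\abs f_I\coloneqq\sup_I\abs f,\qquad
\norm f_\eta\coloneqq\abs f_T+\sup_{w\ne w'}\frac{\abs{f(w)-f(w')}}{\abs{w-w'}^\eta}.
\]
Note the interpolation inequality $\norm f_\eta\le3\abs f_T^{1-\eta}\norm f_1^\eta$.

\begin{lem}\label{lem:type}
Let $0<\eta<\eta'<1$ and $p\in(1,2]$. There is a norm $\norm\cdot_*$ on $C^1(T)$ such that
\[
C^{-1}\norm f_\eta\le\norm f_*\le C\norm f_{\eta'}
\qquad\text{and}\qquad
\E\Bigl\|\sum_k\xi_k\Bigr\|_*^p\le C\sum_k\E\norm{\xi_k}_*^p
\]
for every $f\in C^1(T)$ and every finite martingale difference sequence $(\xi_k)$ in $C^1(T)$.
\end{lem}

\begin{proof}
Choose $\sigma\in(\eta,\eta')$ and $q\ge2$ with $\sigma-2/q\ge\eta$. Using planar Lebesgue measure, set
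\[
\norm f_*^q\coloneqq\int_T\abs{f(w)}^q\diff w+\int_T\int_T\frac{\abs{f(w)-f(w')}^q}{\abs{w-w'}^{2+\sigma q}}\diff w\diff w'.
\]
The upper bound holds because $\sigma<\eta'$. The lower bound is the embedding $W^{\sigma,q}\subset C^{\sigma-2/q}$ on a bounded Lipschitz planar domain \cite[Theorem~8.2]{DPV12}. Finally, $(C^1(T),\norm\cdot_*)$ is linearly isometric to a subspace of an $L^q$ space. Since $q\ge2$, such a space has martingale type $p$ for every $p\in(1,2]$; see \cite{Pis75} or \cite[Section~3.5]{HNVW16}. This property is exactly the stated inequality.
\end{proof}

\subsection{Moment estimates for the BBM with a barrier}

Let $(b_n)_{n\ge0}$ be real numbers. Let $\phi_n\colon\R\to C^1(T)$ be deterministic continuous maps of at most exponential growth. For $u\in\cN_n$ and $N\ge0$, define
\begin{equation}\label{eq:U}
\zeta_u\coloneqq\1_{X_u\in\Gamma_{n,b_n}}\sum_{v\in\cN^u_{n+1}}e^{-X_v(n+1)}\phi_n(X_v(n+1)),
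\qquad
U_N\coloneqq\sum_{n<N}\sum_{u\in\cN_n}\bigl(\zeta_u-\E[\zeta_u\mid\cF_n]\bigr).
\end{equation}
Let $\zeta'_u$ be the same sum restricted to those $v$ for which $\nu_u\le e^{\abs{X_v(n+1)-b_n}/4}$, and let $\zeta''_u\coloneqq\zeta_u-\zeta'_u$. This splits $U$ into a sum $U'+U''$ of two martingales.

\begin{lem}\label{lem:moments}
Let $0<\eta<\eta'<1$, and suppose that $\norm{\phi_n(x)}_{\eta'}\le c_ne^{\kappa\abs{x-b_n}}$ for all $n$ and $x$. Let $0\le N_0\le N$.
\begin{enumerate}[\upshape(a)]
\item If $(\mathrm H_p)$ holds and $0\le\kappa<1-1/p$, then
\[
\E\norm{U_N-U_{N_0}}_\eta^p\le CK\sum_{n\ge N_0}(n+1)^{-3/2}c_n^pe^{-(p-1)b_n}.
\]
\item If $\kappa=1/4$, then
\[
\E\norm{U'_N-U'_{N_0}}_\eta^2\le CK\sum_{n\ge N_0}(n+1)^{-3/2}c_n^2e^{-b_n}.
\]
\item For every closed $I\subset T$,
\[
\E\abs{U''_{n+1}-U''_n}_I\le2\int_\R\pi_{n,b_n}(x)\Lambda(x-b_n)\abs{\phi_n(x)}_I\diff x.
\]
\end{enumerate}
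\end{lem}

\begin{proof}
(a) Given $\cF_n$, the variables $\zeta_u$, $u\in\cN_n$, are independent. Apply Lemma~\ref{lem:type} to the sum over $n$, and then conditionally to the sum over $u$. Removing the centering costs a factor $2^p$, so
\[
\E\norm{U_N-U_{N_0}}_\eta^p\le C\sum_{n\ge N_0}\E\sum_{u\in\cN_n}\norm{\zeta_u}_{\eta'}^p.
\]
By Jensen's inequality,
\[
\norm{\zeta_u}_{\eta'}^p\le\1_{X_u\in\Gamma_{n,b_n}}\,\nu_u^{p-1}\sum_{v\in\cN^u_{n+1}}e^{-pX_v(n+1)}\norm{\phi_n(X_v(n+1))}_{\eta'}^p.
\]
By \eqref{eq:mto} and \eqref{eq:pi1}, the $n$-th term of the series is thus at most
\[
CK\,\E[\hat\nu^{p-1}]\,(n+1)^{-3/2}c_n^pe^{-(p-1)b_n}\int_\R\chi(y)e^{-(p-1)y+p\kappa\abs y}\diff y.
\]
The integral is finite because $p\kappa<p-1$.

(b) Repeat the argument with $p=2$. On each retained term, the factor $\nu_u$ is at most $e^{\abs{X_v(n+1)-b_n}/4}$. The factor $\E[\hat\nu]$ disappears, and the integral becomes $\int\chi(y)e^{-y+3\abs y/4}\diff y<\infty$.

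(c) The left-hand side is at most $2\,\E\sum_u\abs{\zeta''_u}_I$. Use the triangle inequality and \eqref{eq:mto}.
\end{proof}

\section{Almost sure convergence: proofs of Theorems~\ref{thm:complex} and~\ref{thm:real}}\label{sec:as}

Along with $D_t$, we treat two remainder terms needed in Section~\ref{sec:fluctu}. Define
\begin{align*}
h_0(w,x)&\coloneqq\frac{\sinh(wx)}w=\int_0^x\cosh(wy)\diff y,\\
h_1(w,x)&\coloneqq\frac{\sinh(wx)-wx}{w^2}=\int_0^x(x-y)\sinh(wy)\diff y,\\
h_2(w,x)&\coloneqq\frac{\cosh(wx)-1}{w^2}=\int_0^x(x-y)\cosh(wy)\diff y.
\end{align*}
Let $\phi^i_n(x)$ be the function $w\mapsto e^{-w^2(n+1)/2}h_i(w,x)$. On $T_a$ we have $\re(w^2)\ge0$ and $\abs{h_i}+\abs{\partial_wh_i}\le C(1+\abs x)^3e^{a\abs x}$. Interpolation therefore gives, for any $\kappa>a$ and $\eta'\in(0,1)$,
\begin{equation}\label{eq:phi}
\norm{\phi^i_n(x)}_{\eta'}\le C(n+1)^{\eta'}e^{\kappa\abs x}.
\end{equation}
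Set
\[
Y^i_{n+1}\coloneqq\sum_{v\in\cN_{n+1}}e^{-X_v(n+1)}\phi_n^i(X_v(n+1)),
\qquad
R^i_N\coloneqq\sum_{n<N}\bigl(Y^i_{n+1}-\E[Y^i_{n+1}\mid\cF_n]\bigr).
\]
Since $(D_n)$ is a martingale with $D_0=0$, we have $R^0_N=D_N$.

\begin{prop}\label{prop:uniform}
The following hold almost surely.
\begin{enumerate}[\upshape(i)]
\item Under $(\mathrm H_p)$, if $0<a<1-1/p$ and $0<\eta<(1-a)/2$, then $R^0_N$, $R^1_N$ and $R^2_N$ converge in the norm $\norm\cdot_\eta$ on $T_a$.
\item Under $(\mathrm L_2)$, $R^0_N$ converges uniformly on $[0,1/8]$. Under $(\mathrm L_3)$, so do $R^1_N$ and $R^2_N$.
\end{enumerate}
In both cases, $D_t$ converges uniformly on the same set as $t\to\infty$ through real values.
\end{prop}

\begin{proof}
Fix $K$, and let $U$ be the martingale \eqref{eq:U} with $\phi_n=\phi_n^i$ and $b_n=-K$. On $G_K$ we have $U_N=R^i_N$ for all $N$. As $\P(G_K)\to1$, it suffices to prove that $U$ converges. By Doob's inequality for the submartingales $\norm{U_N-U_{N_0}}$, a martingale which is Cauchy in $L^1$ for some norm converges a.s.\ in that norm.

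(i) By decreasing $p$ towards $1/(1-a)$, we may assume that $\eta<1/(2p)$ while $a<1-1/p$ still holds. Choose $\eta'\in(\eta,1/(2p))$ and $\kappa\in(a,1-1/p)$. By \eqref{eq:phi} and Lemma~\ref{lem:moments}(a),
\[
\E\norm{U_N-U_{N_0}}_\eta^p\le C_K\sum_{n\ge N_0}(n+1)^{p\eta'-3/2}\xrightarrow[N_0\to\infty]{}0.
\]

(ii) Take $a=\eta'=1/8$, $\eta=1/16$, $\kappa=1/4$ and $I=[0,1/8]$. By \eqref{eq:phi} and Lemma~\ref{lem:moments}(b), $U'$ is Cauchy in $L^2$ for $\norm\cdot_\eta$. To handle $U''$, we claim that for $w\ge0$, $t>0$ and $x\ne0$,
\begin{equation}\label{eq:sup}
e^{-w^2t/2}\abs{h_0(w,x)}\le Ce^{x^2/(2t)}\min\bigl(\abs x,t/\abs x\bigr).
\end{equation}
Start from $\abs{h_0(w,x)}\le e^{w\abs x}\min(\abs x,1/w)$. If $w\ge\abs x/(2t)$, use $w\abs x-w^2t/2\le x^2/(2t)$. Otherwise $w\abs x-w^2t/2\le3x^2/(8t)$, and we use $e^{-x^2/(8t)}\le\min(1,8t/x^2)$. This proves \eqref{eq:sup}.

Splitting the sum at $t=x^2$ shows that $\sum_{t\ge1}t^{-3/2}\min(\abs x,t/\abs x)\le C$. The Gaussian factors in \eqref{eq:pi2} and \eqref{eq:sup} cancel, so
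\[
\sum_{n\ge0}\pi_{n,-K}(x)\abs{\phi_n^0(x)}_I\le C_K(1+\abs x).
\]
For real $w$, the integral formulas give $\abs{h_1},\abs{h_2}\le\abs x\abs{h_0}$. So the same bound holds for $\phi^1_n$ and $\phi^2_n$ with $(1+\abs x)^2$ on the right. By Lemma~\ref{lem:moments}(c) and \eqref{eq:nu}, we get $\sum_n\E\abs{U''_{n+1}-U''_n}_I<\infty$ under the stated assumptions.

It remains to pass to real times. Let $i=0$, and let $I$ be $T_a$ in case (i) and $[0,1/8]$ in case (ii). For $t\in[n,n+1]$, set
\[
U_t\coloneqq U_n+\sum_{u\in\cN_n}\1_{X_u\in\Gamma_{n,-K}}\bigl(D_t^u-D_n^u\bigr),
\]
where $D^u_t$ is the part of the sum \eqref{eq:D} indexed by $\cN_t^u$. This right-continuous martingale interpolates $(U_n)$ and equals $D_t$ on $G_K$. Doob's inequality gives
\[
\P\Bigl(\sup_{t\ge n}\abs{U_t-U_n}_I>\varepsilon\Bigr)\le\varepsilon^{-1}\sup_{N\ge n}\E\abs{U_N-U_n}_I\xrightarrow[n\to\infty]{}0.\qedhere
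\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:complex} and~\ref{thm:real}]
On $G_K$, for all $w\in T_a$,
\begin{equation}\label{eq:super}
\abs{W_t(1+w)}\le\sum_{u\in\cN_t}e^{-(1+\re w)X_u(t)}\le e^{aK}W_t(1)\xrightarrow[t\to\infty]{}0.
\end{equation}
Since $W_t(1-w)=2wD_t(w)+W_t(1+w)$ and $D_t(0)=Z_t$, all claims follow from Proposition~\ref{prop:uniform}. The convergence as $z\to1$ is the continuity of $D_\infty$ at $0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:continuity}]
We have $W_t(z)=\sum_ue^{-z(X_u(t)-t)-(1+z^2)t/2}$, so the process $(W_t(-z))_{t,z}$ has the same law as $(W_t(z))_{t,z}$. Theorem~\ref{thm:complex} thus gives uniform convergence on the triangles $\pm(1-T_a)$ for all $a<1/2$. A compact subset of $\cP_1\cup\cP_{1,2}\cup\{-1,1\}$ is covered by two such triangles and a compact subset of $\cP_1$, on which \cite[Theorem~6]{Big92} applies.
\end{proof}

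\section{Fluctuations: proofs of Theorems~\ref{thm:rate}(i) and~\ref{thm:fluctu}}\label{sec:fluctu}

Throughout this section we assume (C) or (R); in particular, $(\mathrm L_3)$ holds. For $\ell\in\R$, let
\[
Z_t^\ell\coloneqq Z_t-\ell W_t(1)=\sum_{u\in\cN_t}(X_u(t)-\ell)e^{-X_u(t)}.
\]
The first step is an exact identity. By Proposition~\ref{prop:uniform}, the limits $R^1_\infty$ and $R^2_\infty$ are continuous on $\cV\cap T_a$ for some $a>0$. Moreover $R^1_\infty(0)=0$, because $h_1(0,x)=0$.

\begin{lem}\label{lem:abel}
Almost surely, for all $w\in\cV\cap T_a$ and $\ell\in\R$,
\[
(1-\ell w)D_\infty(w)-Z_\infty=\sum_{n\ge0}\bigl(e^{-w^2(n+1)/2}-1\bigr)\bigl(Z^\ell_{n+1}-Z_n^\ell\bigr)+wR^1_\infty(w)-\ell w^2R^2_\infty(w).
\]
\end{lem}

\begin{proof}
We have $h_0=x+wh_1$ and $\cosh(wx)=1+w^2h_2$. Decomposing the martingale increments accordingly gives
\begin{align*}
D_N(w)&=\sum_{n<N}e^{-w^2(n+1)/2}(Z_{n+1}-Z_n)+wR_N^1(w),\\
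\frac{W_N(1-w)+W_N(1+w)}2&=1+\sum_{n<N}e^{-w^2(n+1)/2}(W_{n+1}(1)-W_n(1))+w^2R_N^2(w).
\end{align*}
By \eqref{eq:limits} and \eqref{eq:super}, the left-hand sides tend to $D_\infty(w)$ and $wD_\infty(w)$. Subtract $\ell$ times the second line from the first. Then subtract the telescoping identity $Z_N^\ell=-\ell+\sum_{n<N}(Z_{n+1}^\ell-Z_n^\ell)$, whose left-hand side tends to $Z_\infty$.
\end{proof}

We now bound series of this form. Fix a triangle $T=T_A$ and let $m(s)\coloneqq\min(s^{3/4},s^{1/4})$.

\begin{lem}\label{lem:weak}
Let $r\in(0,1)$, $\lambda\ge1$ and $\ell\in\R$. Put $s_n\coloneqq(n+1)r^2$ and $\ell_*\coloneqq\log\frac1{r\lambda}$. If $f_n\in C^1(T)$ are deterministic and $\norm{f_n}_{1/8}\le m(s_n)$, then
\[
\P\Biggl(G_K\cap\Biggl\{\sup_N\Bigl|\sum_{n<N}f_n\,(Z^\ell_{n+1}-Z^\ell_n)\Bigr|_T>(1+\abs{\ell-\ell_*})\lambda r\Biggr\}\Biggr)\le\frac{CK}\lambda,
\]
where $C$ depends only on $A$ and the law of $L$.
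\end{lem}

\begin{proof}
Let $\theta_n\coloneqq\min(s_n,1/s_n)$, so that $m(s_n)=\sqrt{s_n}\,\theta_n^{1/4}$. Summing over dyadic blocks shows that, uniformly in $r$,
\begin{equation}\label{eq:dyadic}
\sum_{n\ge0}\frac{\theta_n^{1/4}(1+\abs{\log s_n})^2}{n+1}\le C.
\end{equation}
Define the barrier by $e^{b_n}\coloneqq\lambda^{-1}\sqrt{n+1}\,\theta_n^{1/4}$. Then $\abs{b_n-\ell_*}\le\abs{\log s_n}$.

\underline{The barrier is rarely reached.}
Let $\mathcal B_n$ be the event that $G_K$ holds and $X_u\notin\Gamma_{n,b_n}$ for some $u\in\cN_n$. Since $b_0<0$, the event $\mathcal B_0$ is empty. For $2^j\le n<2^{j+1}$ we have $e^{b_n}\le Ce^{b_{2^j}}$. On the union of these $\mathcal B_n$, therefore, $W_s(1)\ge C^{-1}e^{-b_{2^j}}$ for some $s\ge2^{j-1}$. Apply the maximal inequality conditionally on $\cF_{2^{j-1}}$, then the many-to-one formula and \eqref{eq:ballot}. This gives
\[
\P\Bigl(\bigcup_{2^j\le n<2^{j+1}}\mathcal B_n\Bigr)\le Ce^{b_{2^j}}\,\P\bigl(\min\nolimits_{[0,2^{j-1}]}B>-K\bigr)\le\frac{CK}\lambda\theta_{2^j}^{1/4}.
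\]
Summing over $j\ge0$, we get $\P(\bigcup_n\mathcal B_n)\le CK/\lambda$.

\underline{Contribution of the particles above the barrier.}
Let $U$ be given by \eqref{eq:U} with
\[
\phi_n(x)\coloneqq\frac{(x-\ell)f_n}{1+\abs{\ell-\ell_*}}.
\]
On $G_K\setminus\bigcup_n\mathcal B_n$, the sum in the statement equals $(1+\abs{\ell-\ell_*})U_N$. Moreover,
\[
\norm{\phi_n(x)}_{1/8}\le m(s_n)(1+\abs{\log s_n})(1+\abs{x-b_n}).
\]
Lemma~\ref{lem:moments}(b), Doob's inequality and \eqref{eq:dyadic} give
\[
\E\sup_N\abs{U'_N}_T^2\le CK\sum_{n\ge0}\frac{s_n\theta_n^{1/2}(1+\abs{\log s_n})^2}{(n+1)^{3/2}}\cdot\frac{\lambda}{\sqrt{n+1}\,\theta_n^{1/4}}\le CK\lambda r^2.
\]
Lemma~\ref{lem:moments}(c), together with \eqref{eq:pi1}, \eqref{eq:nu} and \eqref{eq:dyadic}, gives
\[
\E\sup_N\abs{U''_N}_T\le CK\sum_{n\ge0}\frac{\sqrt{s_n}\,\theta_n^{1/4}(1+\abs{\log s_n})}{(n+1)^{3/2}}\int_\R(1+\abs y)^2\Lambda(y)\diff y\le CKr.
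\]
By Markov's inequality, $\P(\sup_N\abs{U_N}_T>\lambda r)\le CK/\lambda$.
\end{proof}

Let $g(s)\in C^1(T)$ be the function $\omega\mapsto e^{-\omega^2s/2}-1$. Since $\abs{g(s)}_T\le C\min(s,1)$ and $\norm{g(s)}_1\le Cs$, there is a constant $C_0$, depending only on $A$, such that
\begin{equation}\label{eq:g}
\norm{g(s)}_{1/8}\le C_0\min(s,s^{1/8})\le C_0m(s).
\end{equation}
For $w=r\omega$, the series in Lemma~\ref{lem:abel} is $\sum_ng(s_n)(Z^\ell_{n+1}-Z^\ell_n)$ evaluated at $\omega$.

\begin{proof}[Proof of Theorem~\ref{thm:rate}\textup{(i)}]
The assumption gives $\sum_k1/\psi(2^k)<\infty$, and hence $k=o(\psi(2^k))$ by monotonicity. For large $k$, take
\[
r_k\coloneqq2^{-k},\qquad\lambda_k\coloneqq\min(\psi(2^k),2^k)\ge1,\qquad\ell_k\coloneqq\log\tfrac1{r_k\lambda_k}\in[0,k].
\]
Apply Lemma~\ref{lem:weak} with these parameters, $A=1$ and $f_n=g(s_n)/C_0$. We have $\sum_k1/\lambda_k<\infty$, so we may use the Borel--Cantelli lemma and then let $K\to\infty$. Almost surely, for all large $k$, the series in Lemma~\ref{lem:abel} with $\ell=\ell_k$ is at most $C_0\lambda_kr_k$ in modulus on $\cV\cap T_{r_k}$. As $D_\infty$, $R^1_\infty$ and $R^2_\infty$ are bounded,
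\[
\sup_{w\in\cV\cap T_{r_k}}\abs{D_\infty(w)-Z_\infty}\le C_0\lambda_kr_k+O(kr_k)\le(C_0+o(1))\,r_k\psi(1/r_k).
\]
Considering $r_{k+1}<\abs w\le r_k$, we obtain
\[
\limsup_{w\to0}\frac{\abs{D_\infty(w)-Z_\infty}}{\abs w\psi(1/\abs w)}\le2C_0.
\]
The constant does not depend on $\psi$, so replacing $\psi$ by $\varepsilon\psi$ concludes the proof.
\end{proof}

For the limit in law we use two results of Maillard and Pain, valid under $(\mathrm L_3)$. By \cite[Theorem~1.1]{MP19}, in the sense of finite-dimensional distributions and jointly with $Z_\infty$,
\[
\Bigl(\sqrt t\Bigl(Z_\infty-Z_{st}+\frac{\log t}{\sqrt{2\pi st}}Z_\infty\Bigr)\Bigr)_{s\ge1}\xrightarrow[t\to\infty]{(\mathrm d)}\bigl(S_{Z_\infty/\sqrt s}\bigr)_{s\ge1}.
\]
By \cite[Proposition~2.2]{MP19}, $t^\theta(\sqrt tW_t(1)-\sqrt{2/\pi}Z_\infty)\to0$ in probability for every $\theta<1/5$. Together they give, with $\ell=\frac12\log t$ and in the sense of finite-dimensional distributions,
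\begin{equation}\label{eq:MP}
\bigl(\sqrt t\,(Z_\infty-Z^{\ell}_{st})\bigr)_{s>0}\xrightarrow[t\to\infty]{(\mathrm d)}\bigl(M_{Z_\infty}((s,\infty))\bigr)_{s>0}.
\end{equation}
Indeed, this is immediate for $s\ge1$. For $s\ge c$ with $c\in(0,1)$, apply the two results at time $ct$. The limit is then $c^{-1/2}S_{\sqrt c\,x}-x\log c/\sqrt{2\pi}$ with $x=Z_\infty/\sqrt s$. By \eqref{eq:S}, this process in $x$ has the law of $S$.

\begin{proof}[Proof of Theorem~\ref{thm:fluctu}]
Let $r=t^{-1/2}$, $\ell=\frac12\log t$ and $I=\cV\cap T_A$. By \eqref{eq:limits} and Lemma~\ref{lem:abel}, for large $t$, half of the left-hand side in the theorem equals
\[
\Xi_t(\omega)+\ell\omega\bigl(D_\infty(r\omega)-Z_\infty\bigr)+\omega R^1_\infty(r\omega)-\ell r\omega^2R^2_\infty(r\omega),
\qquad
\Xi_t\coloneqq\sqrt t\sum_{n\ge0}g(s_n)(Z^\ell_{n+1}-Z^\ell_n).
\]
The last three terms tend to $0$ a.s., uniformly on $I$. For the first of them use Theorem~\ref{thm:rate}(i), and for the second use $R^1_\infty(0)=0$. It remains to study $\Xi_t$.

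For an integer $q\ge2$, let $g_q(s)\coloneqq g(j/q)$ if $j/q<s\le(j+1)/q$ for some $1\le j<q^2$, and let $g_q(s)\coloneqq0$ otherwise. Put
\[
\delta_q\coloneqq\sup\Bigl\{\frac{\norm{g(\varrho s)-g_q(s)}_{1/8}}{m(\varrho s)}:s>0,\ 1\le\varrho\le1+\frac1q\Bigr\}.
\]
By \eqref{eq:g}, the ratio tends to $0$ as $s\to0$ and as $s\to\infty$, uniformly in $q$ and $\varrho$. Since $g$ is continuous, it follows that $\delta_q\to0$. Let $t_q\coloneqq q\lceil t/q\rceil$ and
\[
\Xi_{t,q}\coloneqq\sqrt t\sum_{n\ge0}g_q\Bigl(\frac{n+1}{t_q}\Bigr)(Z^\ell_{n+1}-Z^\ell_n)
=\sum_{j=1}^{q^2-1}g(j/q)\,\sqrt t\,\bigl(Z^\ell_{(j+1)t_q/q}-Z^\ell_{jt_q/q}\bigr).
\]
We have $t_q/t\to1$ and $\ell-\frac12\log t_q\to0$, and $\sqrt tW_t(1)$ is tight. So \eqref{eq:MP}, applied at time $t_q$, shows that $\Xi_{t,q}$ converges in law in $C(I)$ to $\Xi_{\infty,q}\coloneqq\int g_q\diff M_{Z_\infty}$.

For $t\ge q^2$ we have $1\le t_q/t\le1+1/q$. We may thus apply Lemma~\ref{lem:weak} to $f_n=\delta_q^{-1}(g(s_n)-g_q((n+1)/t_q))$. Here $\ell-\ell_*=\log\lambda$, so for all $K,\lambda\ge1$,
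\[
\limsup_{t\to\infty}\P\bigl(\abs{\Xi_t-\Xi_{t,q}}_I>\delta_q\lambda(1+\log\lambda)\bigr)\le e^{-K}+\frac{CK}\lambda.
\]
Therefore the Prokhorov distance $d_{\rm P}$ between laws on $C(I)$ satisfies
\[
\lim_{q\to\infty}\limsup_{t\to\infty}d_{\rm P}(\Xi_t,\Xi_{\infty,q})=0.
\]
This metric is complete. Hence $\Xi_t$ converges in law in $C(I)$, and its limit is also the limit of $\Xi_{\infty,q}$ as $q\to\infty$. Finally, $g_q\to g$ pointwise and $\abs{g_q(s)}_T\le C\min(s,1)$. By \eqref{eq:noise} and dominated convergence, the finite-dimensional distributions of this limit are those of $\int g\diff M_{Z_\infty}$.
\end{proof}

\section{Lower bounds: proofs of Theorems~\ref{thm:rate}(ii) and~\ref{thm:holder}}\label{sec:low}

Both lower bounds come from the descendants of a single unusually low particle. We use the following part of \cite[Theorem~1.1]{Hu15}. Assume $(\mathrm L_2)$, and let $f$ be non-decreasing with $f\to\infty$ and $\int^\infty e^{-f(t)}\diff t/t=\infty$. Then, a.s.\ on the survival event,
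\begin{equation}\label{eq:Hu}
\min_{v\in\cN_n}X_v(n)<\tfrac12\log n-f(n)\quad\text{for infinitely many integers }n.
\end{equation}
Hu's theorem concerns branching random walks in the boundary case with finite variance, and the BBM at integer times is one. His remaining assumption is that $W_1(1)$ has an $x\log^2x$ moment and that $\sum_{v\in\cN_1}X_v(1)_+e^{-X_v(1)}$ has an $x\log x$ moment. The second variable is at most $\#\cN_1$. For the first, Jensen's inequality bounds the moment by that of $\#\cN_1\cdot e^{-B_1-1}$, with independent factors. Both moments are therefore finite under $(\mathrm L_2)$.

For $v\in\cN_n$, a superscript $(v)$ means that a functional is evaluated on the BBM formed by the descendants of $v$, shifted to start from the origin at time $0$.

\begin{lem}\label{lem:low}
Assume $(\mathrm L_2)$, let $f$ be as above, and let $z_0\in\C$ with $\beta_0\coloneqq\re z_0>0$. For large $n$, let $(\Theta_n(x))_{x\in\R}$ be a continuous complex process which is a measurable function of the BBM. Suppose that $\sup_{0\le x\le\log n}\abs{\Theta_n(x)-\Theta}\to0$ a.s.\ for some non-constant random variable $\Theta$. Set
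\[
V_n\coloneqq\sum_{v\in\cN_n}e^{-z_0X_v(n)}\Theta_n^{(v)}(X_v(n)).
\]
Then, a.s.\ on the survival event, $\limsup_n\abs{V_n}\,(\sqrt n\,e^{-f(n)})^{\beta_0}>0$.
\end{lem}

\begin{proof}
The support of $\Theta$ contains two points, at some distance $6\varepsilon>0$. So there is $c>0$ such that $\P(\abs{\Theta-y}>2\varepsilon)\ge2c$ for all $y\in\C$. For large $n$, it follows that
\[
\P(\abs{\Theta_n(x)-y}>\varepsilon)\ge c\qquad\text{for all }x\in[0,\log n]\text{ and }y\in\C.
\]
Define the events
\[
\mathcal H_n\coloneqq\Bigl\{0\le\min_{v\in\cN_n}X_v(n)<\tfrac12\log n-f(n)\Bigr\},
\qquad
\mathcal A_n\coloneqq\bigl\{\abs{V_n}>\varepsilon(e^{f(n)}/\sqrt n)^{\beta_0}\bigr\}.
\]
Condition on $\cF_n$ and on the descendants of all particles of $\cN_n$ except the lowest one. The bound above then gives $\P(\mathcal A_n\mid\cF_n)\ge c\1_{\mathcal H_n}$ for large $n$.

Since $W_n(1)\to0$, the minimum tends to $+\infty$. By \eqref{eq:Hu}, $\mathcal H_n$ thus occurs infinitely often, a.s.\ on survival. On this event, for each $k$, we have $\P(\bigcup_{j\ge k}\mathcal A_j\mid\cF_n)\ge c$ for infinitely many $n$. By L\'evy's zero--one law, $\bigcup_{j\ge k}\mathcal A_j$ occurs a.s.\ on survival, for every $k$.
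\end{proof}

We apply this to the branching decompositions
\begin{equation}\label{eq:branch}
W_\infty(1-w)=\sum_{v\in\cN_n}e^{-(1-w)X_v(n)-w^2n/2}W^{(v)}_\infty(1-w),
\qquad
Z_\infty=\sum_{v\in\cN_n}e^{-X_v(n)}Z_\infty^{(v)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rate}\textup{(ii)}]
Let $\tilde\psi(x)\coloneqq\psi(x)\bigl(1+\int_1^x\frac{\diff y}{y\psi(y)}\bigr)$. This function is non-decreasing, $\tilde\psi/\psi\to\infty$, and $\int_1^\infty\frac{\diff x}{x\tilde\psi(x)}=\infty$. So $f(t)\coloneqq\log\tilde\psi(\sqrt t)$ is admissible in Lemma~\ref{lem:low}. Take $z_0=1$, $w_n\coloneqq\omega/\sqrt n$ and
\[
\Theta_n(x)\coloneqq e^{w_nx-\omega^2/2}D_\infty(w_n)-Z_\infty.
\]
By \eqref{eq:branch}, $V_n=D_\infty(w_n)-Z_\infty$. By continuity of $D_\infty$, the convergence assumption holds with $\Theta=(e^{-\omega^2/2}-1)Z_\infty$. The prefactor is non-zero because $\abs\omega=1$. The variable $Z_\infty$ is not constant: it is not a.s.\ zero, and by \eqref{eq:branch} a non-zero constant would force $W_1(1)=1$ a.s. Hence $\limsup_n\abs{V_n}\sqrt n/\tilde\psi(\sqrt n)>0$ a.s.\ on survival, which proves the claim.
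\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
By the symmetries $z\mapsto-z$ and $z\mapsto\bar z$, it suffices to consider the points $z_0=1-w_0$ with $w_0=a_0(1+i)$ and $0<a_0<1-1/p$. Put $\beta_0=1-a_0$. Theorem~\ref{thm:complex}, with $a$ rational and slightly larger than $a_0$, gives H\"older continuity near $z_0$ of any order $\eta<\beta_0/2$.

For the converse, first fix $a_0$. Let $w_n\coloneqq(1+i)\sqrt{a_0^2+\pi/n}$. Then $\abs{w_n-w_0}\le C/n$ and $e^{-w_n^2n/2}=-e^{-w_0^2n/2}$, a number of modulus $1$. Take
\[
\Theta_n(x)\coloneqq W_\infty(z_0)+e^{(w_n-w_0)x}W_\infty(1-w_n).
\]
By \eqref{eq:branch}, $\abs{V_n}=\abs{W_\infty(z_0)-W_\infty(1-w_n)}$. By continuity of $W_\infty$, the convergence assumption holds with $\Theta=2W_\infty(z_0)$.

We have $\E\abs{W_1(z_0)}^p<\infty$ with $p>1/\beta_0$. By \cite[Theorem~2.1]{KM17}, $W_n(z_0)$ then converges in $L^1$. So $\E[\Theta\mid\cF_1]=2W_1(z_0)$, and $\Theta$ is not constant. Lemma~\ref{lem:low} with $f(t)=\log\log t$ now shows that, a.s.\ on survival,
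\[
\limsup_{n\to\infty}\frac{\abs{W_\infty(1-w_n)-W_\infty(1-w_0)}}{\abs{w_n-w_0}^{\beta_0/2}}=\infty.
\]
This holds simultaneously for all rational $a_0$. Now let $a_0$ be arbitrary. Every neighborhood of $z_0$ contains a point $1-a_1(1+i)$ with $a_1>a_0$ rational. At that point $W_\infty$ is not H\"older of order $(1-a_1)/2<\beta_0/2$, which concludes the proof.
\end{proof}

\section{Gaussian multiplicative chaos: proof of Theorem~\ref{thm:gmc}}\label{sec:gmc}

We first treat a $\star$-scale invariant field, for which small cubes play the role of particles. We then transfer the result by the coupling of Junnila, Saksman and Webb \cite{JSW19}, as is done there for critical chaos.

\begin{proof}[Proof of Theorem~\ref{thm:gmc}]
\underline{A $\star$-scale invariant field.}
Let $\rho\ge0$ be smooth, radial and positive definite on $\R^d$, with $\rho(0)=1$ and $\rho(x)=0$ for $\abs x\ge1$. Let $(\Phi^\star_t(x))$ be a continuous centered Gaussian field with
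\[
\E[\Phi^\star_t(x)\Phi^\star_s(y)]=\int_0^{s\wedge t}\rho(e^u(x-y))\diff u.
\]
In this proof $(\cF_t)$ denotes its filtration, and $\Phi^\star$ is its limit as $t\to\infty$. Put
\[
Y_t(x)\coloneqq\gamma_ct-\Phi^\star_t(x),\qquad\mu_t^\gamma(\diff x)\coloneqq e^{\gamma\Phi^\star_t(x)-\gamma^2t/2}\diff x.
\]
Then $\mu_t^{\gamma_c-w}(\diff x)=e^{wY_t(x)-w^2t/2}\,e^{dt-\gamma_cY_t(x)}\diff x$. We use three known facts; see \cite{DRSV14} and \cite[Theorem~A, Proposition~2.4, Corollary~2.5]{Lac24}. For a bounded Borel set $E$, almost surely,
\begin{equation}\label{eq:gmcfacts}
\inf_{t\ge0}\inf_{x\in E}Y_t(x)>-\infty\qquad\text{and}\qquad\mu_t^{\gamma_c}(E)\to0.
\end{equation}
For each $\gamma\in(0,\gamma_c)$, $\mu_t^\gamma$ converges a.s.\ to the chaos $\mu_\star^\gamma$ obtained by mollifying $\Phi^\star$.

Fix $f\in C_c(\R^d)$ and $0<a<\kappa<\gamma_c/2$. For each $x$, the functions
\[
H_n(x)\colon w\longmapsto e^{dn-\gamma_cY_n(x)}e^{-w^2n/2}h_0(w,Y_n(x))
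\]
form a $C^1(T_a)$-valued martingale. The function $\mathcal D_n\coloneqq\int f(x)H_n(x)\diff x$ satisfies
\begin{equation}\label{eq:gmcD}
\mu_n^{\gamma_c-w}(f)=2w\mathcal D_n(w)+\mu_n^{\gamma_c+w}(f).
\end{equation}
Let $\mathcal Q_n$ be the partition of $\R^d$ into lattice cubes of side $e^{-n}$. For $Q\in\mathcal Q_n$, set
\[
\xi_Q\coloneqq\int_Qf(x)\1_{Y(x)\in\Gamma_{n,-K}}\bigl(H_{n+1}(x)-H_n(x)\bigr)\diff x.
\]
Split $\mathcal Q_n$ into $2^d$ classes according to the parities of the lattice coordinates. Two cubes of one class are at distance at least $e^{-n}$. So, given $\cF_n$, the variables $\xi_Q$ in one class are independent and centered.

Under the measure tilted by $e^{dt-\gamma_cY_t(x)}$, the process $(Y_s(x))_{s\le t}$ is a standard Brownian motion. Take the norm $\norm\cdot_*$ of Lemma~\ref{lem:type} with $p=2$, $\eta=1/16$ and $\eta'=1/8$. The Cauchy--Schwarz inequality, \eqref{eq:pi1} and \eqref{eq:phi} give
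\begin{align*}
\sum_{Q\in\mathcal Q_n}\E\norm{\xi_Q}_*^2
&\le Ce^{-dn}\int\abs{f(x)}^2\,\E\bigl[\1_{Y(x)\in\Gamma_{n,-K}}\norm{H_{n+1}(x)}_{1/8}^2\bigr]\diff x\\
&\le C\norm f_{L^2}^2\int_\R\pi_{n,-K}(y)e^{-\gamma_cy}\norm{\phi^0_n(y)}_{1/8}^2\diff y
\le C_K\norm f_{L^2}^2(n+1)^{-5/4}.
\end{align*}
By Lemma~\ref{lem:type}, the martingale $\sum_{n<N}\sum_{Q\in\mathcal Q_n}\xi_Q$ is Cauchy in $L^2$, so it converges uniformly on $T_a$ a.s. It equals $\mathcal D_N$ on the event that $Y>-K$ on $[0,\infty)\times\operatorname{supp}f$. On the same event, $\abs{\mu_n^{\gamma_c+w}(f)}\le e^{aK}\mu_n^{\gamma_c}(\abs f)$.

By \eqref{eq:gmcfacts} and \eqref{eq:gmcD}, a.s.\ $\mu_n^{\gamma_c-w}(f)\to2w\mathcal D_\infty(w)$ for all $w\in[0,\gamma_c/2)$, and $\mathcal D_\infty$ is continuous. Apply this to a countable dense family of test functions containing cutoffs of all balls, and use that the measures are positive. We obtain a modification of $(\mu_\star^\gamma)$ for which $\gamma\mapsto\mu_\star^\gamma/(\gamma_c-\gamma)$ extends to a vaguely continuous map on $(\gamma_c/2,\gamma_c]$.

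\underline{General fields.}
The covariance of $\Phi^\star$ is $-\log\abs{x-y}+J_\star(x-y)$, where
\[
J_\star(x)=J_\star(0)-\int_0^1(\rho(sx)-1)\frac{\diff s}s
\]
is smooth. By \eqref{eq:cov}, the covariances of $\Phi$ and $\Phi^\star$ therefore differ by an element of $H^s_{\rm loc}(\cO\times\cO)$ with $s>d$. Let $\cO'$ be a bounded subdomain with closure in $\cO$. By \cite[Theorem~A]{JSW19}, the two fields can be coupled so that $\Phi=\Phi^\star+F$ on $\cO'$, with $F$ a.s.\ continuous.

The function $J$ is continuous by the Sobolev embedding. Mollifying and passing to the limit, we get for each $\gamma\in(0,\gamma_c)$, almost surely on $\cO'$,
\[
\mu^\gamma(\diff x)=\exp\Bigl(\gamma F(x)-\frac{\gamma^2}2\bigl(J(x,x)-J_\star(0)\bigr)\Bigr)\,\mu_\star^\gamma(\diff x).
\]
The density is jointly continuous in $(\gamma,x)\in[0,\gamma_c]\times\cO'$. So, on $\cO'$, the process $\mu^\gamma/(\gamma_c-\gamma)$ has a modification that extends continuously to $(\gamma_c/2,\gamma_c]$. The existence of such a modification depends only on the finite-dimensional distributions of the process, so it holds on the original probability space. Continuous modifications on an increasing sequence of subdomains exhausting $\cO$ are a.s.\ consistent. They define the required modification on $\cO$.
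\end{proof}

\end{document}
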